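\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}

\newcommand{\hq}{\mathbin{\!\sslash\!}}
\newcommand{\back}{\overleftarrow}
\newcommand{\forth}{\overrightarrow}
\newcommand{\mloop}{\Omega_M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{crit}{Dold--Thom criteria}
\newtheorem*{nota}{Notation}

\begin{document}

\title{A Short Proof of the Recognition Theorem for $A_\infty$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoefel, Livernet and Stasheff that
compares an $A_\infty$-action of $X$ on $P$ with the action of a loop space on
a relative loop space. One formula gives all the equivariance homotopies: it
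erases a leaf from the paths that make $X\to\mloop(BX)$ an $A_\infty$-map. The
weak equivalence is read off from a mapping cylinder. The proof uses no unit,
and shows that the conclusion holds exactly when $X$ acts by weak equivalences.
\end{abstract}

\maketitle

\section{Introduction}

An $A_\infty$-action of an $A_\infty$-space $X$ on a space $P$ is a product
$X\times P\to P$ that is associative up to coherent homotopies. The model
example is the action of loops on relative loops. The recognition theorem of
Hoefel, Livernet and Stasheff \cite[Theorem 2.18]{HLS} says that a certain map
\[
\gamma:P\longrightarrow \mloop(CP\hq X,\,P\hq X)
\]
is a weak equivalence, $A_\infty$-equivariant with respect to the natural map
$X\to\mloop(CP\hq X)$. Here $CP$ is the cone on $P$ and $\hq$ denotes homotopy
orbits. We give a short proof, for the same spaces and the same maps.

The theorem needs a hypothesis. In the preprint of \cite{HLS} it is worded for
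all actions, but its proof calls on two results that assume $X$ grouplike, and
without any assumption it is false (Observation \ref{obs:hyp}). We prove that
$\gamma$ is always $A_\infty$-equivariant, and that it is a weak equivalence if
and only if every element of $X$ acts on $P$ by a weak equivalence. This
includes the grouplike case, and every other case in which the conclusion is
true.

The subject goes back to Dold and Lashof \cite{DL}, who used the
quasi-fibrations of Dold and Thom \cite{DT} to build classifying spaces of
monoids. Stasheff \cite{Sta} extended their method to $A_\infty$-spaces, and
Iwase and Mimura \cite{IM} treated $A_\infty$-actions; see also \cite{Iwa} for
bar constructions without strict units. That the fibre of a homotopy orbit
space over the classifying space is also its homotopy fibre is classical for
grouplike monoids \cite{May} and has a simplicial form due to Puppe \cite{Pup}.
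More recent work expresses it as an equivalence between coherent actions and
spaces over the classifying space \cite{NSS,Pra}. Those results concern other
models, and do not supply the homotopies indexed by associahedra that the
theorem asks for. Vieira \cite{Vie} proved recognition principles for iterated
relative loop spaces, and refers to \cite{HLS} for the general one-dimensional
case.

The proof in \cite{HLS} constructs three families of paths in associahedra.
The first makes $X\to\mloop(BX)$ an $A_\infty$-map. The second, defined by a
recursion with two cases, gives the equivariance. The third, after an inductive
correction by homotopy extension, deforms the bar construction $B(X,X,P)$ onto
$P$. This deformation is combined with a quasi-fibration theorem, stated there
without proof, first to show that $X\to\mloop(BX)$ is a weak equivalence and
then to treat $\gamma$.

In the present paper only the first family is needed, for two reasons.
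\begin{enumerate}[i)]
\item Erasing the last leaf from the paths of the first family gives the
equivariance homotopies, by formula (\ref{eq:F}). The identities they must
satisfy are inherited, so there is no second recursion.
\item The space $CP\hq X$ is the mapping cylinder of the projection
$P\hq X\to BX$, and $\gamma$ is just the inclusion of its fibre into its
homotopy fibre. So we need neither $B(X,X,P)$, nor its deformation, nor the
equivalence $X\to\mloop(BX)$.
\end{enumerate}
The other two ingredients are not new. The first family is that of
\cite[Lemma 2.11]{HLS}, where it is traced to \cite[Proposition 25]{Sta}; we
write it down without recursion. The proof that the projection is a
quasi-fibration follows the method of \cite{DL,Sta}. Both are given in full.
Beyond elementary homotopy theory, we quote only the general criteria of Dold
and Thom.

Section \ref{sec:recog} contains the definitions and the whole proof, ending
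with Theorem \ref{thm:main}. In section \ref{sec:loop} we recover the
equivalence $X\to\mloop(BX)$ as a consequence.

\subsection{Conventions and Notation}
We work with non-empty compactly generated Hausdorff spaces, and weak
equivalence means weak homotopy equivalence. A Moore path is a path defined on
an interval $[0,l]$, where $l\geqslant0$ is its length, and $\omega\cdot\omega'$
is $\omega$ followed by $\omega'$. For a based space $Y$ and $A\subseteq Y$, we
write $\mloop(Y)$ for the monoid of Moore loops and $\mloop(Y,A)$ for the space
of Moore paths from the base point to $A$. The former acts on the latter by
juxtaposition. Homotopy fibres are formed with Moore paths, so $\mloop(Y,A)$ is
the homotopy fibre of the inclusion of $A$. Numbered references to \cite{HLS}
follow the preprint of December 2013.

\section{Proof of the Recognition Theorem}\label{sec:recog}

In this section we recall the definitions of \cite{HLS}, in a notation that
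suppresses most indices. We then construct the $A_\infty$-map, the
quasi-fibration and the equivariance homotopies, in that order.

\subsection{Metric trees and $A_\infty$-actions}

As in \cite{BV}, the associahedron $K_n$, $n\geqslant2$, is the space of planar
rooted trees with $n$ leaves, with at least two incoming edges at each vertex
and a length in $[0,1]$ on each internal edge. Edges of length $0$ are
collapsed. The leaves and the root count as edges of length $1$. We write $|T|$
for the number of leaves of $T$ and $\delta_n$ for the corolla, and $K_1$
consists of the tree $\delta_1$ with no vertex. Shrinking all lengths to $0$
contracts $K_n$ to $\delta_n$.

The tree $T\circ_i^uS$ is obtained by grafting $S$ on the $i$th leaf of $T$
along an edge of length $u$, and $T\circ_iS=T\circ_i^1S$. Grafting with
$\delta_1$ changes nothing. The boundary $\partial K_n$ consists of the trees
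having an internal edge of length $1$. It is the union of the faces formed by
the trees $T\circ_iS$ with $|T|,|S|\geqslant2$.

We need two operations. The \emph{deshift} $\back T$ is the same planar tree as
$T$, with the first leaf declared to be the root, so that the old root becomes
the last leaf. Thus $\back{\delta_n}=\delta_n$ and
\begin{equation}\label{eq:deshift}
\back{T\circ_iS}=\back T\circ_{i-1}S\quad(i\geqslant2),\qquad
\back{T\circ_1S}=\back S\circ_{|S|}\back T .
\end{equation}
The \emph{last degeneracy} $s:K_n\to K_{n-1}$ erases the last leaf. If this
leaves a vertex with only one incoming edge, the two edges at that vertex are
merged into one, whose length is the larger of their lengths. For
$|T|,|S|\geqslant2$,
\begin{equation}\label{eq:erase}
s(T\circ_iS)=(sT)\circ_iS\quad(i<|T|),\qquad
s(T\circ_{|T|}S)=T\circ_{|T|}sS .
\end{equation}

\begin{defi}[$A_\infty$-spaces and $A_\infty$-actions]
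An $A_\infty$-space $X$ and an $A_\infty$-action of $X$ on $P$ are given by maps
\[
M:K_n\times X^n\to X,\qquad N:K_n\times X^{n-1}\times P\to P,\qquad n\geqslant1,
\]
which are identities for $n=1$ and satisfy
\begin{equation}\label{eq:action}
M(T\circ_iS;y)=M(T;y_S),\qquad N(T\circ_iS;y)=N(T;y_S).
\end{equation}
Here $y$ is a list of labels for the leaves of $T\circ_iS$, and $y_S$ is
obtained from it by replacing the labels $z$ carried by $S$ with their product,
$M(S;z)$ or $N(S;z)$ as appropriate.
\end{defi}

We abbreviate $M(\delta_2;x,x')$ to $xx'$ and $N(\delta_2;x,p)$ to $xp$. The
maps $p\mapsto xp$ are the \emph{translations} of $P$. In \cite{HLS} there is in
addition a strict unit $e\in X$, which in particular satisfies $ex=xe=x$ and
$ep=p$. We do not require one. We call $X$ \emph{grouplike} if it has such a
unit and $\pi_0(X)$ is a group, and actions of a grouplike $X$ are understood to
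satisfy $ep=p$. In that case the translations are homotopy equivalences: if
$x'$ is inverse to $x$ in $\pi_0(X)$, then $x(x'p)\simeq(xx')p\simeq ep=p$ as
maps of $p$, and likewise in the other order.

\begin{nota}
From now on, except inside $M$ and $N$, the first leaf of a tree carries no
label. For a labeled tree $T\circ_1S$ we write $y=(y',y'')$, where $y'$ lists the
labels carried by $S$ and $y''$ the remaining ones. In the next two definitions,
$|T|,|S|\geqslant2$ and $2\leqslant i\leqslant|T|$.
\end{nota}

\begin{defi}[$A_\infty$-maps and $A_\infty$-equivariance]
Let $G$ be a monoid acting on a space $Q$. An $A_\infty$-map $X\to G$ is a
family of maps $f:K_{n+1}\times X^n\to G$, $n\geqslant1$, such that
\begin{equation}\label{eq:amap}
f(T\circ_iS;y)=f(T;y_S),\qquad f(T\circ_1S;y)=f(S;y')\cdot f(T;y'').
\end{equation}
We write $f(x)=f(\delta_2;x)$. A map $P\to Q$ is $A_\infty$-equivariant with
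respect to $f$ if it is the first member $F(\delta_2;-)$ of a family of maps
$F:K_{n+1}\times X^{n-1}\times P\to Q$, $n\geqslant1$, such that
\begin{equation}\label{eq:equiv}
F(T\circ_iS;y)=F(T;y_S),\qquad F(T\circ_1S;y)=f(S;y')\cdot F(T;y'').
\end{equation}
\end{defi}

By (\ref{eq:deshift}), the axiom for $N$ in (\ref{eq:action}) says exactly that
$(T;x)\mapsto N(\back T;x,-)$ is an $A_\infty$-map $X\to{\rm End}(P)$, which is
the form in which \cite{HLS} defines actions. Note also that $K_3$ is an
interval with ends $\delta_2\circ_1\delta_2$ and $\delta_2\circ_2\delta_2$.
Hence (\ref{eq:equiv}) provides a homotopy of maps $X\times P\to Q$,
\begin{equation}\label{eq:first}
f(x)\cdot F(\delta_2;p)\simeq F(\delta_2;xp).
\end{equation}

\subsection{Homotopy orbits and the usual map}

\begin{defi}[homotopy orbit space]
The space $P\hq X$ is the quotient of
$\coprod_{n\geqslant0}K_{n+2}\times X^n\times P$ by the relations
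\begin{equation}\label{eq:bar}
[T\circ_iS;y]=[T;y_S],\qquad [T\circ_1S;y]=[T;y''].
\end{equation}
The classifying space is $BX=\{v\}\hq X$, where $\{v\}$ is a one point space.
Its base point is $\ast=[\delta_2;v]$, and $\pi:P\hq X\to BX$ is the projection
$[T;x,p]\mapsto[T;x,v]$.
\end{defi}

These are the bar constructions $B(\ast,X,P)$ and $B(\ast,X,\ast)$ of
\cite{HLS}. The loops in $BX$ that we need come from sliding a new root along a
tree.

\begin{lem}\label{lem:slide}
For $n\geqslant2$ there are Moore paths $\sigma_T$ in $K_{n+1}$, of length
$l(T)\geqslant2$, depending continuously on $T\in K_n$, such that for
$|T|,|S|\geqslant2$:
\begin{enumerate}[\rm (a)]
\item $\sigma_T$ goes from $\delta_2\circ_2\back T$ to $\delta_2\circ_1T$, and
$l(\delta_2)=2$;
\item $\sigma_{T\circ_iS}=\sigma_T\circ_iS$ for $2\leqslant i\leqslant|T|$;
\item $\sigma_{T\circ_1S}=(\sigma_S\circ_{|S|+1}\back T)\cdot(\sigma_T\circ_1S)$.
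\end{enumerate}
\end{lem}

\begin{proof}
Let $e_0,\dots,e_{k+1}$ be the edges of $T$ leading from the first leaf $e_0$ to
the root $e_{k+1}$, and let $u_j$ be the length of $e_j$. We call this chain the
spine. Cutting $e_j$ gives $T=R_j\circ_1^{u_j}L_j$, with $L_0=R_{k+1}=\delta_1$.
Put
\[
T_j(a,b)=(\delta_2\circ_2^{b}\back{R_j})\circ_1^{a}L_j\ \in K_{n+1}.
\]
This is $T$ with a new root attached in the middle of $e_j$, the two halves of
$e_j$ having lengths $a$ and $b$. The old root has become the last leaf. For
$0\leqslant t\leqslant u_j$ let
\[
\alpha_j(t)=T_j(t,u_j),\qquad \beta_j(t)=T_j(u_j,u_j-t).
\]
The path $\alpha_j$ ends where $\beta_j$ begins. The path $\beta_j$ ends where
$\alpha_{j+1}$ begins, namely at the tree whose new root is attached to the
common vertex of $e_j$ and $e_{j+1}$. So we may define
\[
\sigma_T=\beta_0\cdot\alpha_1\cdot\beta_1\cdots\alpha_k\cdot\beta_k\cdot\alpha_{k+1},
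\qquad l(T)=2+2(u_1+\dots+u_k).
\]
For a fixed shape of $T$ this is continuous in the edge lengths. Collapsing an
edge of length $0$ does not affect $\sigma_T$: if the edge is $e_j$, it only
removes the paths $\alpha_j$ and $\beta_j$ of length $0$. Hence $\sigma$ is well
defined and continuous on $K_n$.

The ends of $\sigma_T$ are $T_0(1,1)$ and $T_{k+1}(1,1)$, which gives (a).
Grafting on a leaf other than the first does not change the spine, and the
leaves keep their numbers, which gives (b). The spine of $T\circ_1S$ is that of
$S$ followed by that of $T$. They share the grafting edge, whose $\alpha$ is the
last piece for $S$ and whose $\beta$ is the first piece for $T$. During the
pieces for $S$, the tree $\back T$ stays grafted on the last leaf. During the
pieces for $T$, the tree $S$ stays grafted on the first leaf. This is (c).
\end{proof}

\begin{prop}\label{prop:usual}
The formula $f(T;x)(t)=[\sigma_T(t);x,v]$, $0\leqslant t\leqslant l(T)$, defines
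an $A_\infty$-map $f:X\to\mloop(BX)$.
\end{prop}

\begin{proof}
Apply the relations (\ref{eq:bar}) to Lemma \ref{lem:slide}. By (a), both ends
of $f(T;x)$ are $\ast$. By (b), the first equation of (\ref{eq:amap}) holds. The
second follows from (c), because
\[
[\sigma_S(t)\circ_{|S|+1}\back T;y',y'',v]=[\sigma_S(t);y',v],\qquad
[\sigma_T(t)\circ_1S;y',y'',v]=[\sigma_T(t);y'',v].\qedhere
\]
\end{proof}

This is the \emph{usual map} of \cite{HLS}, with the same higher homotopies.

\subsection{The projection onto the classifying space}

A map is a \emph{quasi-fibration} if the inclusion of each fibre into the
corresponding homotopy fibre is a weak equivalence. We use the following
standard facts; see \cite[\S2]{DT} or \cite[Lemma 4K.3]{Hat}.

\begin{crit}
A map $q:E\to B$ is a quasi-fibration in each of the following cases.
\begin{enumerate}[\rm (Q1)]
\item $B=U\cup V$ with $U$ and $V$ open, and $q$ is a quasi-fibration over $U$,
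$V$ and $U\cap V$.
\item $q$ is a quasi-fibration over $B'\subseteq B$, and there is a deformation
retraction of $E$ onto $q^{-1}(B')$, covering one of $B$ onto $B'$, whose final
map sends each fibre to a fibre by a weak equivalence.
\item $B$ is an increasing union of subspaces $B_n$, each compact subset of $B$
lies in some $B_n$, and $q$ is a quasi-fibration over each $B_n$.
\end{enumerate}
\end{crit}

\begin{prop}\label{prop:qf}
If the translations of $P$ are weak equivalences, then $\pi:P\hq X\to BX$ is a
quasi-fibration. Its fibre over $\ast$ is $P$, embedded by
$p\mapsto[\delta_2;p]$.
\end{prop}

\begin{proof}
Given a labeled tree, cut it along all internal edges of length $1$ and keep the
piece containing the root. Discard the subtree that stood on the first leaf of
this piece, and replace each of the other subtrees by the product of its labels.
By (\ref{eq:action}), the two sides of a relation (\ref{eq:bar}) give the same
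result. So each point of $P\hq X$ has a unique representative whose tree is not
in the boundary.

Let $B_n\subseteq BX$ be the image of the trees with at most $n+2$ leaves, and
let $E_n=\pi^{-1}(B_n)$. It follows that $E_n$ is obtained from $E_{n-1}$ by
attaching $K_{n+2}\times X^n\times P$ along $\partial K_{n+2}\times X^n\times P$,
and similarly for $B_n$. In particular $\pi$ is a product projection with fibre
$P$ over $B_0=\{\ast\}$ and over each $B_n\setminus B_{n-1}$.

For any $T$ and $x$, the map
\begin{equation}\label{eq:fibre}
P\to\pi^{-1}([T;x,v]),\qquad p\mapsto[T;x,p],
\end{equation}
is a weak equivalence. Indeed, in terms of the representatives above it is
$N(S;z,-):P\to P$, where $S$ is the subtree standing on the last leaf of the
root piece (possibly $\delta_1$) and $z$ lists its labels in $X$. Since
$K_{|S|}$ is path connected, this map is homotopic to a composite of
translations.

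Suppose now that $n\geqslant1$ and that $\pi$ is a quasi-fibration over
$B_{n-1}$. Cover $B_n$ by the open sets
\[
U=B_n\setminus\{[\delta_{n+2};x,v]:x\in X^n\},\qquad V=B_n\setminus B_{n-1}.
\]
Over $V$ and $U\cap V$ the map $\pi$ is a product projection. For
$T\in K_{n+2}\setminus\{\delta_{n+2}\}$ let $m>0$ be the largest length of an
internal edge. Multiplying all internal lengths by $1-t+t/m$, for
$0\leqslant t\leqslant1$, retracts $K_{n+2}\setminus\{\delta_{n+2}\}$ by
deformation onto $\partial K_{n+2}$. This induces compatible deformation
retractions of $\pi^{-1}(U)$ onto $E_{n-1}$ and of $U$ onto $B_{n-1}$. On each
fibre, the final map is the identity or has the form (\ref{eq:fibre}). So $\pi$
is a quasi-fibration over $U$ by (Q2), and over $B_n$ by (Q1). Finally (Q3)
applies, since $BX$ has the topology of the union of the closed subspaces $B_n$.
\end{proof}

\subsection{Equivariance and recognition}

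Let $CP=(P\times[0,1])/(P\times\{0\})$, with apex $v$ and with $P$ embedded at
height $1$. The action of $X$ extends to $CP$ by leaving the height unchanged.
Both $BX=\{v\}\hq X$ and $P\hq X$ are subspaces of $CP\hq X$. The
\emph{natural map} $f:X\to\mloop(CP\hq X)$ is the usual map followed by the
inclusion of $\mloop(BX)$. Define
\[
\gamma:P\to\mloop(CP\hq X,\,P\hq X),\qquad
\gamma(p)(t)=\big[\delta_2;[p,t]\big],\quad 0\leqslant t\leqslant1 .
\]

\begin{prop}\label{prop:equiv}
For every $A_\infty$-action, $\gamma$ is $A_\infty$-equivariant with respect to
the natural map.
\end{prop}

\begin{proof}
For a list $y=(x,p)$ and $c\in[0,1]$, write $y^c=(x,[p,c])$. Put
\begin{equation}\label{eq:F}
F(T;y)(t)=\big[s\sigma_T(t);\,y^{c_T(t)}\big],\qquad
c_T(t)=\max\{0,\,t+2-l(T)\},
\end{equation}
for $0\leqslant t\leqslant l(T)-1$. This Moore path depends continuously on
$(T;y)$. It starts at $[\delta_2\circ_2s\back T;x,v]=\ast$, and it ends at height
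$1$, hence in $P\hq X$. For $T=\delta_2$ it is $\gamma(p)$, because $K_2$ is a
point and $c_T(t)=t$. It remains to check (\ref{eq:equiv}).

For $2\leqslant i\leqslant|T|$, the $i$th leaf of $\sigma_T(t)$ is not its last
one. So Lemma \ref{lem:slide}(b) and (\ref{eq:erase}) give
\[
s\sigma_{T\circ_iS}=(s\sigma_T)\circ_iS,\qquad l(T\circ_iS)=l(T).
\]
Since $(y^c)_S=(y_S)^c$, relation (\ref{eq:bar}) yields
$F(T\circ_iS;y)=F(T;y_S)$.

For the first leaf, Lemma \ref{lem:slide}(c) and (\ref{eq:erase}) give
\[
s\sigma_{T\circ_1S}=(\sigma_S\circ_{|S|+1}s\back T)\cdot((s\sigma_T)\circ_1S),
\qquad l(T\circ_1S)=l(S)+l(T).
\]
At a time $t\leqslant l(S)$ the height is $0$, because $l(T)\geqslant2$. The path
$F(T\circ_1S;y)$ is then at
\[
[\sigma_S(t)\circ_{|S|+1}s\back T;\,y',(y'')^0]=[\sigma_S(t);y',v]=f(S;y')(t).
\]
At a time $l(S)+t$, with $0\leqslant t\leqslant l(T)-1$, the height is $c=c_T(t)$
and the path is at
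\[
[(s\sigma_T(t))\circ_1S;\,y',(y'')^c]=[s\sigma_T(t);(y'')^c]=F(T;y'')(t).
\]
Hence $F(T\circ_1S;y)=f(S;y')\cdot F(T;y'')$.
\end{proof}

\begin{thm}[Recognition Theorem]\label{thm:main}
For every $A_\infty$-action of $X$ on $P$, the map
$\gamma:P\to\mloop(CP\hq X,P\hq X)$ is $A_\infty$-equivariant with respect to the
natural map $X\to\mloop(CP\hq X)$. Moreover, the following are equivalent, and
they hold whenever $X$ is grouplike.
\begin{enumerate}[i)]
\item The translations of $P$ are weak equivalences.
\item The map $\gamma$ is a weak equivalence.
\item For some pair $(Y,A)$, there is a weak equivalence $P\to\mloop(Y,A)$ that
is $A_\infty$-equivariant with respect to some $A_\infty$-map $X\to\mloop(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:equiv} gives the equivariance, and with it
ii) $\Rightarrow$ iii). We have already seen that i) holds for grouplike $X$.

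Assume i). The relations (\ref{eq:bar}) do not involve the height, so
$[T;x,[p,c]]\mapsto([T;x,p],c)$ identifies $CP\hq X$ with the mapping cylinder of
$\pi$. The retraction $r:CP\hq X\to BX$ of the cylinder is a based homotopy
equivalence that restricts to $\pi$ on $P\hq X$. It therefore induces a weak
equivalence of homotopy fibres,
\[
\mloop(CP\hq X,P\hq X)\to{\rm hofib}(\pi),\qquad
\omega\mapsto(r\omega,\ \text{end point of }\omega).
\]
This map sends $\gamma(p)$ to the pair formed by a constant path and
$[\delta_2;p]$. So its composite with $\gamma$ is the inclusion of the fibre of
$\pi$ into the homotopy fibre, which is a weak equivalence by Proposition
\ref{prop:qf}. This proves ii).

Assume iii). By (\ref{eq:first}), the weak equivalence $P\to\mloop(Y,A)$
intertwines, up to homotopy, the translation by $x$ with juxtaposition by a loop.
The latter is a homotopy equivalence, with the reversed loop providing an
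inverse. This proves i).
\end{proof}

\begin{obs}\label{obs:hyp}
Let the multiplicative monoid $\{0,1\}$ act on itself. Translation by $0$ is not
a weak equivalence, so iii) fails, and the theorem cannot be stated without a
hypothesis. On the other hand, the action of $\mathbb N$ on $\mathbb Z$ by
addition satisfies i), although $\mathbb N$ is not grouplike.
\end{obs}

\section{The acting space as a loop space}\label{sec:loop}

The proof of Theorem \ref{thm:main} did not use that the usual map is a weak
equivalence for grouplike $X$ \cite[Theorem 2.15]{HLS}. In this section we
deduce that fact, so that both members of the pair $(X,P)$ are recognized.

\begin{thm}\label{thm:loop}
Suppose that all left and right translations of $X$ are weak equivalences, as is
the case when $X$ is grouplike. Then the usual map $X\to\mloop(BX)$ is a weak
equivalence, and so is the natural map $X\to\mloop(CP\hq X)$ for every action.
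\end{thm}

\begin{proof}
Since $BX$ is a deformation retract of every $CP\hq X$, it suffices to treat the
natural map for the action of $X$ on itself. Put $Y=CX\hq X$ and $A=X\hq X$.

\medskip
\noindent{\sl First step: $\pi:A\to BX$ is null-homotopic.}
Let $T\mapsto\forth T$ be the inverse of the deshift, and let $\eta_T(t)$ be the
deshift of $\sigma_{\forth T}(t)$. Up to reflection and parametrization, this is
the sliding of a leaf used in \cite[Theorem 2.12]{HLS}. By Lemma \ref{lem:slide}
and (\ref{eq:deshift}), the path $\eta_T$ goes from $\delta_2\circ_1T$ to
$T\circ_{|T|}\delta_2$, and
\[
\eta_{T\circ_iS}=\eta_T\circ_iS\quad(i<|T|),\qquad
\eta_{T\circ_{|T|}S}=(\eta_T\circ_{|T|}S)\cdot(T\circ_{|T|}\eta_S).
\]
Extend $\eta_T$ to the interval $[0,\infty]$ by letting it rest at its end point,
and put
\[
H_t[T;y]=[\eta_T(t);y,v]\in BX,\qquad 0\leqslant t\leqslant\infty .
\]
This is continuous in $(T,y,t)$, with $H_0=\ast$ and $H_\infty=\pi$. It respects
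the relations (\ref{eq:bar}) at the leaves $i<|T|$ by the first identity. At the
last leaf, the second identity shows that $H_t[T\circ_{|T|}S;y]=H_t[T;y_S]$ until
$\eta_T$ ends. After that time both sides equal $\pi[T;y_S]$. So $H$ is a
null-homotopy of $\pi$.

\medskip
\noindent{\sl Second step: comparison with $\gamma$.}
Fix $x_0\in X$ and define $g:\mloop(Y)\to\mloop(Y,A)$ by
$g(\omega)=\omega\cdot\gamma(x_0)$. By (\ref{eq:first}), the composite $gf$ is
homotopic to $x\mapsto\gamma(xx_0)$, which is a weak equivalence by Theorem
\ref{thm:main} and the hypothesis.

The inclusion $A\subseteq Y$ is homotopic to $\pi$, hence null-homotopic. So
there are paths $h_a$ in $Y$ from $a$ to $\ast$, depending continuously on
$a\in A$. Following each relative loop by the path $h_a$ at its end point defines
$k:\mloop(Y,A)\to\mloop(Y)$. The composite $kg$ is juxtaposition with a fixed
loop, hence a homotopy equivalence. Thus $g$ is injective on path components and
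on all homotopy groups. Since $gf$ is bijective on these, so is $f$.
\end{proof}

\begin{obs}
No unit is used in the proofs of Theorems \ref{thm:main} and \ref{thm:loop}
beyond checking their hypotheses for grouplike $X$: the degeneracy $s$ is applied
to trees only, never to a label. Both theorems therefore apply to the non-unital
actions that \cite[\S4.2]{HLS} obtains from algebras over the one-dimensional
Swiss-cheese operad, provided the relevant translations are weak equivalences.
The argument of \cite{HLS} depends on the strict unit and does not cover these
actions.
\end{obs}

\end{document}
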